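\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cond}{{\bf (C0)}}
\newcommand{\UI}{{\bf (UI)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Pb}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Inf}{Inf}

\begin{document}

\title[Least singular values with correlated entries]{A short proof of the least singular value bound for random matrices with correlated entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n\times n$ random matrix with independent diagonal entries and independent pairs $(X_{jk},X_{kj})$ of correlation $\rho$. Suppose that the entries are centered, with unit variance and uniformly integrable squares, and let $M_n$ be deterministic with $\|M_n\|\le Kn^Q$. We give a short, self-contained proof of a theorem of G\"otze, Naumov and Tikhomirov, in the form
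\[
\Pb\big(s_n(X+M_n)\le n^{-100(Q+4)}\big)\le Cn^{-1/4}.
\]
The proof needs no nets, no characteristic functions and no decoupling. One argument covers all $\rho\in[-1,1]$, and $C$ does not depend on $\rho$. For $\rho>-1$ we also allow the diagonal entries to depend on each other.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_{jk})$ be an $n\times n$ matrix with real random entries. Let $M_n$ be a deterministic matrix, real or complex, with $\|M_n\|\le Kn^Q$, where $K>0$ and $Q\ge0$. We study the least singular value $s_n(W)=\min_{\|x\|=1}\|Wx\|$ of $W=X+M_n$. The setting is that of G\"otze, Naumov and Tikhomirov \cite{GNT}, whose conditions \Cond\ are the following:
\begin{itemize}
\item[a)] the pairs $(X_{jk},X_{kj})$, $j<k$, are mutually independent, and the diagonal of $X$ is independent of the rest of $X$;
\item[b)] every entry has mean $0$ and variance $1$;
\item[c)] $\E X_{jk}X_{kj}=\rho$ for $j<k$, where $-1\le\rho\le1$.
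\end{itemize}
Their condition \UI\ asks that
\[
\omega(T):=\sup_n\max_{j,k}\E X_{jk}^2\,\mathbb I\{|X_{jk}|>T\}\to0\qquad\text{as }T\to\infty .
\]

\begin{theorem}\label{th:main}
Let \Cond\ and \UI\ hold, together with at least one of the following:
\begin{itemize}
\item[(i)] the diagonal entries of $X$ are mutually independent;
\item[(ii)] $\rho>-1$.
\end{itemize}
Then
\[
\Pb\big(s_n(W)\le n^{-100(Q+4)}\big)\le Cn^{-1/4}.
\]
In case {\rm(i)} the constant $C$ depends only on $K$ and $\omega$. In case {\rm(ii)} it may also depend on $\rho$.
\end{theorem}

\begin{remark}
This is \cite[Theorem~1.1]{GNT} with explicit exponents. The joint law of the diagonal is not specified there, so we treat both readings. The one situation left out, $\rho=-1$ with a dependent diagonal, has to be excluded. Indeed, let $n$ be odd, let $M_n$ be the identity, and let all $X_{jj}$ equal the same random sign. Then with probability $1/2$ the matrix $W$ is skew-symmetric, hence singular. The dependence on $\omega$ is also necessary, since b) alone allows $X=0$ with probability close to one.
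\end{remark}

For independent entries, polynomial bounds of this kind are due to Tao and Vu \cite{TV} and to G\"otze and Tikhomirov \cite{GT}. Rudelson and Vershynin \cite{RV} found the optimal order for unshifted subgaussian matrices. Symmetric matrices were treated by Nguyen \cite{Ng} and by Vershynin \cite{Ve}. For identically distributed pairs with $|\rho|<1$, Nguyen and O'Rourke \cite{NO} obtained any prescribed polynomial decay of the probability by inverse Littlewood--Offord theory. Han \cite{Han} recently studied tensor pencils with coupled transposed entries, assuming bounded densities.

The results closest to Theorem~\ref{th:main} are \cite{GNT} and the bound of Campbell and O'Rourke \cite[Theorem~5.1]{CO}, which needs no moments. Both follow the scheme of \cite{Ve}. They control compressible vectors by nets, write a distance as the quotient of a bilinear form by a random norm, and decouple the form. Both arguments need the correlation to stay away from $\pm1$; in \cite{GNT} the final variance estimates carry a factor $1-\rho^2$.

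Our proof rests on one inequality, \eqref{eq:key} below, which comes from Cramer's rule. It shows that almost null vectors have many coordinates that are not tiny. It also shows that the symmetric part of an inverse matrix has many such entries in disjoint positions. We then write the last row and column of $W$ in terms of random signs. A tiny singular value forces a linear or quadratic polynomial in these signs to be tiny, which is unlikely. No quotient has to be estimated, and the correlation is absorbed by rescaling the columns.

Several ingredients are borrowed. The averaging over coordinates is from \cite{RV}. The split into a linear and a quadratic case goes back to Costello, Tao and Vu \cite{CTV}. Lemma~\ref{l:key} is a quantitative form of Odlyzko's argument \cite{Od}, and the reduction to signs is a standard device. The small ball bound in the Appendix is known: it combines the influence estimate of \cite{DRST,HKM} with the reduction in \cite{MNV}. We prove all of these in the form needed. To our knowledge, Lemma~\ref{l:match} and the rescaling are new.

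We write $[m]=\{1,\dots,m\}$, $e_j$ for the standard basis vectors, and $\|\cdot\|$ for the Euclidean and operator norms. The transpose $A^T$ involves no conjugation. Deleting the $k$th coordinate of a vector $p$ gives $p^{(k)}$, and deleting the $k$th row and column of a matrix $A$ gives $A^{(k)}$. The remaining indices keep their labels.

\section{Proof of the main result}

Fix $b\in(0,1)$, to be chosen in the proof of the theorem. In this section $c,C>0$ depend only on $b$, and $m$ is large in terms of $b$.

\begin{definition}
A complex random variable $\xi$ is \emph{$L$-spread} if
\[
\Pb(|\xi-z|\le1/L)\le1-b\qquad\text{for all }z\in\C.
\]
An $m\times m$ random matrix $A$ is \emph{$L$-regular} if $L\ge m$, $\|A\|\le L$ almost surely, the diagonal entries and the pairs $(A_{jk},A_{kj})$, $j<k$, are mutually independent, and all off-diagonal entries are $L$-spread.
\end{definition}

Choose $\delta\in(0,1/10]$ with $(e/\delta)^\delta(1-b)^{1/2}<1$, and call $R\subset[m]$ \emph{small} if $|R|\le\delta m$. There are at most $(e/\delta)^{\delta m}$ small sets, so
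\begin{equation}\label{eq:union}
m^2\cdot\#\{\text{small sets}\}\cdot(1-b)^{m/2}\le e^{-cm}.
\end{equation}
The following classical fact takes the place of nets.

\begin{lemma}\label{l:cramer}
For every subspace $V\subset\C^m$ there are a set $I\subset[m]$ with $|I|=\dim V$ and vectors $y_l$, $l\notin I$, such that $y_l-e_l$ is supported on $I$, $\|y_l\|_\infty\le1$, and $y_l^Tv=0$ for all $v\in V$.
\end{lemma}

\begin{proof}
Write a basis of $V$ as the columns of a matrix. Let $I$ index the rows of a full-size square submatrix whose determinant has the largest modulus. By Cramer's rule, every other row is a combination of these rows with coefficients of modulus at most $1$. The vectors $y_l$ record these relations.
\end{proof}

\begin{lemma}\label{l:key}
Let $A$ be $L$-regular. For $j\ne k$ let $z_{jk}\in\C^{m-1}$ be a function of $A^{(k)}$. With probability at least $1-e^{-cm}$, the inequality
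\begin{equation}\label{eq:key}
|p_k|\le L^2\dist\big((Ap)^{(k)},\,\C z_{jk}\big)+L^4\max_{l\notin R\cup\{k\}}|p_l|
\end{equation}
holds for all $j\ne k$, all small $R$ and all $p\in\C^m$. On this event every unit vector $x$ with $\|Ax\|\le L^{-3}$ has more than $\delta m$ coordinates of modulus greater than $L^{-5}$.
\end{lemma}

\begin{proof}
Fix $j,k,R$ and condition on $A^{(k)}$. Let $V$ be spanned by $z_{jk}$ and the columns of $A^{(k)}$ indexed by $R\setminus\{k\}$, and take $I$ and $y_l$ from Lemma~\ref{l:cramer}. The vector $a=(Ae_k)^{(k)}$ has independent $L$-spread coordinates. If $\dist(a,V)\le L^{-2}$, then $|y_l^Ta|\le1/L$ for all $l\notin I$. Given $(a_i)_{i\in I}$, the number $y_l^Ta$ is $a_l$ plus a constant. Hence
\[
\Pb\big(\dist(a,V)\le L^{-2}\big)\le(1-b)^{m-2-\delta m}\le(1-b)^{m/2}.
\]
By \eqref{eq:union}, with probability at least $1-e^{-cm}$ the distance exceeds $L^{-2}$ for all $j,k,R$.

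Now $(Ap)^{(k)}$ is the sum of $p_ka$, a vector of $V$, and a vector of norm at most $L\sqrt m\max_{l\notin R\cup\{k\}}|p_l|$. Since $\C z_{jk}\subset V$, this gives \eqref{eq:key}.

Finally, suppose that $R=\{l:|x_l|>L^{-5}\}$ is small. Apply \eqref{eq:key} to $p=x$ and its largest coordinate. We get $L^{-1/2}\le|x_k|\le2/L$, which is false for $L>4$.
\end{proof}

The next lemma supplies the coefficients of our quadratic polynomial.

\begin{lemma}\label{l:match}
Let $A$ be $L$-regular. Suppose that either all $A_{jj}$ are $L$-spread, or all $A_{jk}+A_{kj}$, $j\ne k$, are $L$-spread. Then the following holds with probability at least $1-2e^{-cm}$. If $A$ is invertible and $Z=A^{-1}+(A^{-1})^T$, there are at least $\delta m/3$ disjoint pairs $\{j,k\}$, $j\ne k$, with $|Z_{jk}|>L^{-15}$.
\end{lemma}

\begin{proof}
Put $S=A+A^T$. If $A$ is invertible, put $H=A^{-1}$ and note that $S=AZA^T$. We show that $Z$ is not almost zero outside a small set of indices, and then that it is not almost diagonal there.

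\emph{Step 1.} We claim that with probability at least $1-e^{-cm}$, if $A$ is invertible then
\begin{equation}\label{eq:nonzero}
\max_{j,k\notin R}|Z_{jk}|>L^{-5}\qquad\text{for every small }R.
\end{equation}
Let $h=0$ under the first hypothesis and $h=1$ under the second, so that the variables $S_{j,j+h}$ are independent and $L$-spread. Fix $R$ and condition on the rows and columns of $A$ indexed by $R$. Apply Lemma~\ref{l:cramer} to the span of these columns, and condition also on the rows and columns indexed by the resulting set $I$. The entries with both indices outside $R\cup I$ keep their joint law. For $j,l\notin R\cup I$, the number $y_j^TSy_l$ is $S_{jl}$ plus a constant.

At least $m-1-4\delta m\ge m/2$ indices $j$ satisfy $j,j+h\in[m]\setminus(R\cup I)$. So, except with probability $(1-b)^{m/2}$, there are $j,l$ with
\[
1/L<|y_j^TSy_l|=|(A^Ty_j)^TZ(A^Ty_l)|.
\]
The vectors $A^Ty_j$ and $A^Ty_l$ vanish on $R$ and have $\ell^1$ norm at most $mL\le L^2$. Thus \eqref{eq:nonzero} holds for this $R$, and \eqref{eq:union} proves the claim.

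\emph{Step 2.} Apply Lemma~\ref{l:key} with
\[
z_{jk}=S^{(k)}\big((A^{(k)})^T\big)^{-1}e_j,
\]
taking $z_{jk}=0$ if $A^{(k)}$ is singular. From now on $A$ is an invertible matrix satisfying \eqref{eq:key} and \eqref{eq:nonzero}.

Take a maximal family of disjoint pairs with $|Z_{jk}|>L^{-15}$, and let $R$ be their union. Suppose there are fewer than $\delta m/3$ pairs. Then $R$ stays small when one index is added. By maximality,
\begin{equation}\label{eq:diag}
|Z_{ll'}|\le L^{-15}\qquad\text{for distinct }l,l'\notin R.
\end{equation}
Hence \eqref{eq:nonzero} gives $k\notin R$ with $|H_{kk}|=|Z_{kk}|/2>L^{-6}$. In particular $A^{(k)}$ is invertible. The vector $p=He_k$ has $(Ap)^{(k)}=0$, so \eqref{eq:key} gives $j\notin R\cup\{k\}$ with $|H_{jk}|>L^{-10}$.

Put $\gamma=H_{jk}/H_{kk}$, $x=e_j-\gamma e_k$ and $y=H^Tx$. Then $y_k=0$ and $A^Ty=x$, so $(A^{(k)})^Ty^{(k)}=e_j$. Now take $p=Zx$. We have $Ap=AZA^Ty=Sy$, and therefore $(Ap)^{(k)}=z_{jk}$. By \eqref{eq:diag},
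\[
|p_k|=|Z_{kj}-2H_{jk}|\ge|H_{jk}|,\qquad
|p_l|\le(1+|\gamma|)L^{-15}\quad\text{for }l\notin R\cup\{j,k\}.
\]
Apply \eqref{eq:key} with the set $R\cup\{j\}$ and divide by $|H_{jk}|$. This gives
\[
1\le L^{-11}\big(|H_{jk}|^{-1}+|H_{kk}|^{-1}\big)\le L^{-1}+L^{-5},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $n$ is large. Put $L=n^{Q+4}$.

\emph{Step 1: truncation.} Replace each $X_{jk}$ by $X_{jk}\mathbb I\{|X_{jk}|\le n^2\}$. Each entry changes with probability at most $n^{-4}$, so the matrix changes with probability at most $n^{-2}$. Now $\|W\|\le n^3+Kn^Q\le L$. In case (ii), condition on the diagonal.

Apply Lemma~\ref{l:spread} to the entries before truncation. It gives $b>0$ such that $W$ is $L$-regular and, in case (i), the diagonal entries are $L$-spread too. In case (ii) with $\rho<1$, apply it also to $\lambda X_{jk}+\mu X_{kj}$, where $j\ne k$ and $\lambda,\mu$ are real with $\lambda^2+\mu^2=1$. These variables have variance at least $1-|\rho|$ and uniformly integrable squares. So in that case we may assume that all such $\lambda W_{jk}+\mu W_{kj}$ are $L$-spread.

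\emph{Step 2: averaging.} Let $\mathcal E_i$ be the event that some vector $x$ satisfies $x_i=1$, $\|x\|\le L^5$ and $\|Wx\|\le L^{-95}$. On the event of Lemma~\ref{l:key} for $W$, the inequality $s_n(W)\le L^{-100}$ forces at least $\delta n$ of the events $\mathcal E_i$. By Markov's inequality,
\[
\Pb\big(s_n(W)\le L^{-100}\big)\le e^{-cn}+\delta^{-1}\max_i\Pb(\mathcal E_i).
\]
After relabelling, it suffices to prove $\Pb(\mathcal E_n)\le Cn^{-1/4}$. Put $m=n-1$ and write
\[
W=\begin{pmatrix}B&u\\ v^T&w\end{pmatrix}.
\]
On $\mathcal E_n$ there is $x\in\C^m$ with
\begin{equation}\label{eq:null}
\|x\|\le L^5,\qquad\|Bx+u\|\le L^{-95},\qquad|v^Tx+w|\le L^{-95}.
\end{equation}

\emph{Step 3: random signs.} Generate each pair $(u_j,v_j)$ by drawing two independent copies of it and choosing one with a fair sign $\eps_j$. Thus
\[
(u_j,v_j)=(u_j^0,v_j^0)+\eps_j(\alpha_j,\beta_j),
\]
where $(\alpha_j,\beta_j)$ is half the difference of the copies, and the signs are independent of each other and of all the other draws. Call $j$ \emph{active} if $|\alpha_j|$ and $|\beta_j|$ are both at least $1/(4L)$.

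Each $j$ is active with probability at least $b^2/3$. To see this, take three independent copies $(\xi,\eta)$, $(\xi',\eta')$, $(\xi'',\eta'')$ of the pair. Conditioning on the first, we have $|\xi'-\xi|>1/L$ and $|\eta''-\eta|>1/L$ with probability at least $b^2$. On this event two of the three copies differ by more than $1/(2L)$ in both coordinates. Indeed, if the first copy does so with neither of the others, then the second and third do.

For active $j$ put $\theta_j=\beta_j/\alpha_j$. For inactive $j$, draw $\theta_j$ independently from the conditional law of $\beta_j/\alpha_j$ given that $j$ is active. Then $\theta_j$ is independent of whether $j$ is active, and $|\theta_j|^{\pm1}\le4L^2$. The matrix $\Theta=\diag(\theta_j)$ is independent of $B$.

Given $\Theta$, the matrix $A=B\Theta^{-1}$ satisfies the hypotheses of Lemma~\ref{l:match} with $L^4$ in place of $L$. Indeed, $\|A\|\le4L^3$, and an $L$-spread variable multiplied by a number of modulus at least $1/(4L^2)$ is $L^4$-spread. This settles case (i). In case (ii) the $\theta_j$ are real, and the sum
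\[
A_{jk}+A_{kj}=W_{jk}/\theta_k+W_{kj}/\theta_j
\]
is $L^4$-spread by Step 1 if $\rho<1$. If $\rho=1$, then $X_{jk}=X_{kj}$ almost surely, all $\theta_j$ equal $1$, and the sum is $2W_{jk}$ plus a constant.

\emph{Step 4: a linear or a quadratic polynomial.} Fix $B$ and $\Theta$ such that Lemma~\ref{l:key} holds for $B^T$ and Lemma~\ref{l:match} holds for $A$. This discards probability at most $3e^{-cm}$. There are two cases.

1) Suppose that $s_m(B)\le L^{-12}$. Choose a unit vector $y$, depending only on $B$, with $\|B^Ty\|\le L^{-12}$. Put $f=y^Tu$. By \eqref{eq:null}, on $\mathcal E_n$ we have
\[
|f|=|y^T(Bx+u)-y^TBx|\le t:=2L^{-7}.
\]
More than $\delta m$ indices $j$ have $|y_j|>L^{-5}$. If such a $j$ is active, the coefficient $y_j\alpha_j$ of $\eps_j$ in $f$ has modulus at least $L^{-6}/4\ge2t$.

2) Suppose that $s_m(B)>L^{-12}$. Put $G=B^{-1}$ and $f=w-v^TGu$. By \eqref{eq:null}, on $\mathcal E_n$ we have
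\[
|f|=|(v^Tx+w)-v^TG(Bx+u)|\le t:=2L^{-82}.
\]
Since $A^{-1}=\Theta G$, the matrix $Z$ of Lemma~\ref{l:match} has entries $Z_{jk}=\theta_jG_{jk}+\theta_kG_{kj}$. At least $\delta m/3$ disjoint pairs $\{j,k\}$ have $|Z_{jk}|>L^{-60}$. If both indices of such a pair are active, the coefficient of $\eps_j\eps_k$ in $f$ is
\[
-(\beta_jG_{jk}\alpha_k+\beta_kG_{kj}\alpha_j)=-\alpha_j\alpha_kZ_{jk},
\]
which has modulus at least $L^{-62}/16\ge2t$.

In both cases we have found at least $\delta m/3$ disjoint singletons or pairs, determined by $B$ and $\Theta$. Given $B$ and $\Theta$, each consists of active indices with probability at least $b^4/9$, independently of the others. By Chebyshev's inequality at least $cn$ of them do, except with probability $C/n$. Condition on everything but the signs, and make $f$ multilinear using $\eps_j^2=1$. Lemma~\ref{l:LO} with $r\ge cn$ gives $\Pb(|f|\le t)\le Cn^{-1/4}$. Hence $\Pb(\mathcal E_n)\le Cn^{-1/4}$, and the theorem follows.
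\end{proof}

\begin{remark}
In case (i), Steps 2--4 use only that $W$ is $L$-regular with $L$-spread diagonal entries. The entries may therefore be complex, and the dependence within each pair may be arbitrary.

Grebennikov \cite[Theorem~1.2]{Gr} gives an exposition of a recent sharp form of Lemma~\ref{l:LO}, with the bound $O(r^{-1/2})$. Using it instead improves $n^{-1/4}$ to $n^{-1/2}$ in Theorem~\ref{th:main}.
\end{remark}

\section{Application to the elliptic law}

Fix $z\in\C$ and take $M_n=-\sqrt n\,z\,\mathrm{Id}$, so that $Q=1/2$. Theorem~\ref{th:main} gives
\[
\Pb\big(s_n(n^{-1/2}X-z\,\mathrm{Id})\le n^{-451}\big)\le C(z)\,n^{-1/4}.
\]
A polynomial bound of this form is all that the derivation of the elliptic law in \cite[Section~3]{GNT} takes from the main theorem. It controls the contribution of the smallest singular values to the logarithmic potential. The proof above can thus replace \cite[Section~2]{GNT} in that derivation, whose other steps we do not revisit.

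\section{Appendix}

Here we prove the two anti-concentration estimates used in Section~2.

\begin{lemma}\label{l:spread}
Consider a family of centered real random variables $Y$ with uniformly integrable squares and variances at least $\kappa>0$. There is $a>0$, depending only on $\kappa$ and the rate of uniform integrability, such that $\Pb(|Y-z|\le a)\le1-a$ for all $Y$ in the family and all $z\in\C$.
\end{lemma}

\begin{proof}
Choose $T$ with $\E Y^2\mathbb I\{|Y|>T\}\le\kappa/2$ for all $Y$. Then $\E Y^2\le T^2+\kappa$ and $\E|Y|\ge\kappa/(2T)$. Since $Y$ is centered, the Cauchy--Schwarz inequality gives
\[
\frac{\kappa}{4T}\le\E\max(Y,0)\le a+\big((T^2+\kappa)\Pb(Y>a)\big)^{1/2}.
\]
Thus $\Pb(Y>a)\ge a$ if $a$ is small enough, and likewise $\Pb(Y<-a)\ge a$. A disc of radius $a$ cannot meet both $(a,\infty)$ and $(-\infty,-a)$.
\end{proof}

\begin{lemma}\label{l:LO}
Let $d\in\{1,2\}$ and $t>0$. Let $f$ be a complex multilinear polynomial of degree at most $d$ in independent fair signs $\eps_1,\dots,\eps_m$. Suppose that $r\ge1$ monomials of degree $d$, on disjoint sets of variables, have coefficients of modulus at least $2t$. Then
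\[
\Pb(|f|\le t)\le12\,m^{3/4}/r .
\]
\end{lemma}

\begin{proof}
For a function $g$ of the signs, let $\Inf_j(g)$ be the probability that flipping $\eps_j$ changes $g$, and put $\Inf(g)=\sum_j\Inf_j(g)$. Write $D_jg=\frac12(g|_{\eps_j=1}-g|_{\eps_j=-1})$. Let $I_d$ be the maximum of $\Inf(\sgn\varphi)$ over real polynomials $\varphi$ of degree at most $d$, where $\sgn0=1$. We first bound $I_d$, following \cite{DRST,HKM}.

Put $s=\sgn\varphi$ and $\sigma_j=\sgn D_j\varphi$. The function $\sigma_j$ does not depend on $\eps_j$, and it equals $D_js$ whenever $D_js\ne0$. Hence $\Inf_j(s)=\E\sigma_jD_js=\E s\,\eps_j\sigma_j$. For $j\ne k$, averaging over $\eps_j$ and $\eps_k$ gives
\[
\E\eps_j\eps_k\sigma_j\sigma_k=\E(D_k\sigma_j)(D_j\sigma_k)\le\tfrac12\big(\Inf_k(\sigma_j)+\Inf_j(\sigma_k)\big).
\]
By the Cauchy--Schwarz inequality,
\[
\Inf(s)^2\le\E\Big(\sum_j\eps_j\sigma_j\Big)^2\le m+\sum_j\Inf(\sigma_j)\le m(1+I_{d-1}).
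\]
Since $I_0=0$, we get $I_1\le m^{1/2}$ and $I_2\le\sqrt2\,m^{3/4}$.

Now let $g$ be the indicator of $\{|\operatorname{Re}f|\le t,\ |\operatorname{Im}f|\le t\}$. It is determined by the signs of four real polynomials of degree at most $2$, so $\Inf(g)\le4I_2\le6m^{3/4}$.

Let $J$ be the set of variables of one of the $r$ monomials, and fix the signs outside $J$. The coefficient of this monomial is an average of values $\pm f$ over the signs in $J$. So $|f|\ge2t$, and hence $g=0$, for some choice of these signs. If $J=\{j\}$, this gives $\Pb(g=1)\le\Inf_j(g)$. If $J=\{j,k\}$ and $g=1$ at a point, then $g$ changes when we flip $\eps_j$, or when we flip $\eps_k$, or when we flip $\eps_k$ after $\eps_j$. This gives $\Pb(g=1)\le\Inf_j(g)+2\Inf_k(g)$. Summing over the $r$ disjoint sets, we obtain
\[
r\Pb(|f|\le t)\le r\Pb(g=1)\le2\Inf(g)\le12\,m^{3/4}.\qedhere
\]
\end{proof}

\end{document}
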